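# Coherent States of the $q$-Commutation Relations by Displacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jørgensen and Werner proved that the relations $a(f)a^\dagger(g)=(1-q)\langle f,g\rangle\mathbb 1+q\,a^\dagger(g)a(f)$ have a coherent state with parameter $\varphi$ exactly when $\|\varphi\|\le1$, and that this state is unique and pure. We give a short, self-contained proof. A representation is obtained by symmetrizing tensors over signed permutations, and adding $\langle f,\varphi\rangle q^N$ to the resulting annihilation operators. The same computation covers all $|q|\le1$ and all $\|\varphi\|\le1$. It needs neither the positivity of the Fock scalar product, nor $q$-exponentials, nor a limiting argument. We also rederive the equivalence and disjointness of coherent representations, and the existence of a largest ideal.

**AMS subject classification:** 46L05, 81R30, 81S05

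## 1. Introduction

The $q$-commutation relations of Greenberg [Gre] and of Bożejko and Speicher [BS1] connect Bose and Fermi statistics, passing at $q=0$ through the relations of Cuntz [Cun]. Their coherent states are the states given by joint eigenvectors of the annihilation operators. Wick ordering determines all expectations in such a state, so the real question is whether the resulting functional is positive (see [JSW2] for this question in general Wick algebras). For the Fock state, with eigenvalue zero, this was settled in [BS1, Fiv, Zag]. The complete answer is the main theorem of Jørgensen and Werner [JW, Theorem 2].

Their proof, the only one known to us, has four stages. It quotes the positivity of the Fock state. It then takes from [JSW1] the decomposition of a single generator into a unitary and weighted shifts, and bounds the powers of the generator by infinite products. Next, a $q$-exponential, evaluated in the analytic functional calculus, produces an eigenvector in Fock space for $\|\varphi\|<1$. Finally, the case $\|\varphi\|=1$ is reached by a limit. The two middle stages assume $|q|<1$, so the endpoints $q=\pm1$ need a further argument.

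The purpose of this note is to replace all these stages by one construction. For Bosons, one obtains a coherent representation by adding a scalar to each annihilation operator. For general $q$ the natural substitute is $\langle f,\varphi\rangle q^N$, where $N$ is the number operator. This changes the $q$-commutator by a multiple of $q^{2N}$, so we should start from operators whose $q$-commutator has the opposite error. The textbook construction of Bose creation operators delivers such operators, once permutations are replaced by signed permutations. The positivity of the Fock state comes out as the case $\varphi=0$.

The ingredients have precedents. A commutation relation with a term $q^{2N}$ was obtained from signed permutations by Bożejko, Ejsmont and Hasebe [BEH, Proposition 2.6]. Our Lemma 2 is their relation, with a self-adjoint contraction in place of a multiple of an involution. They take positivity from the theorem on Coxeter groups in [BS2]. We avoid that theorem by adapting an idea of Guţă and Maassen [GM], who realized the Fock representation on symmetric tensors with an extra degree of freedom for each pair of particles. Our use of one tensor factor per mirror goes back to the description of Coxeter length by separating walls [BJS]. For a single generator, our formula reduces to bidiagonal matrices known from the exclusion process [Sas] (see also [Oku]). What appears to be new is the observation that coherent representations, for any number of generators, are displaced type B Fock representations, and the proof this yields.

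Section 2 contains the whole proof of the theorem. Section 3, which that proof does not use, recovers the accompanying results of [JW] on equivalence, disjointness and ideals. We do not address their Conjecture C (for the algebra generated in the Fock representation, see [Kuz]).

All representations are unital \*-representations by bounded operators. Scalar products are linear in the second argument, and $0^0=1$. Statements in [JW] are numbered as in the arXiv version.

## 2. Construction of the coherent states

Let $\mathcal H$ be a Hilbert space of any dimension, and let $-1\le q\le1$. We consider bounded operators $a^\dagger(f)$, linear in $f\in\mathcal H$, whose adjoints $a(f)$ satisfy

$$a(f)a^\dagger(g)-q\,a^\dagger(g)a(f)=(1-q)\langle f,g\rangle\mathbb 1. \tag{1}$$

When $q=1$ we also require, as in [JW], that

$$\sum_i a^\dagger(e_i)a(e_i)\le\mathbb 1 \tag{2}$$

for finite orthonormal families $(e_i)$. Taking $f=g$ in (1), or using (2), gives $\|a(f)\|^2\le\max(1,1-q)\|f\|^2$. Hence these conditions define a universal C\*-algebra $\mathcal E=\mathcal E_{\mathcal H}(q)$. We do not assume that it is non-zero.

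**1 Theorem** (Jørgensen and Werner)**.** *Let $|q|\le1$ and $\varphi\in\mathcal H$. A state $\omega_\varphi$ on $\mathcal E$ with*

$$\omega_\varphi\bigl(a^\dagger(f)X\bigr)=\langle\varphi,f\rangle\,\omega_\varphi(X)\qquad(f\in\mathcal H,\ X\in\mathcal E) \tag{3}$$

*exists if and only if $\|\varphi\|\le1$. It is then unique and pure.*

Call a vector $\xi$ in a representation a *$\varphi$-vector* if $a(f)\xi=\langle f,\varphi\rangle\xi$ for all $f$. Condition (3) says precisely that the cyclic vector of the GNS representation $\pi_\varphi$ is a $\varphi$-vector. For existence, we therefore need some representation containing a unit $\varphi$-vector. We obtain it by displacing the operators of the following Lemma.

**2 Lemma.** *Let $|q|\le1$, and let $C$ be a self-adjoint contraction on $\mathcal H$. There are a Hilbert space $\mathcal F=\bigoplus_{n\ge0}\mathcal F_n$ with $\mathcal F_0=\mathbb C$, and bounded operators $b^\dagger(f)$ on $\mathcal F$, linear in $f$ and mapping $\mathcal F_n$ into $\mathcal F_{n+1}$, whose adjoints $b(f)$ satisfy*

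$$b(f)b^\dagger(g)-q\,b^\dagger(g)b(f)=(1-q)\bigl(\langle f,g\rangle+q^{2n}\langle f,Cg\rangle\bigr)\mathbb 1\quad\text{on }\mathcal F_n. \tag{4}$$

**Proof:** Let $F$ be the exchange of the two summands, in $\mathbb C^2$ or in $\mathcal H\oplus\mathcal H$. With $\theta=\frac12\arcsin q$ and $\Theta=\frac12\arcsin C$, put $u=(\cos\theta,\sin\theta)$ and $Jf=\bigl((\cos\Theta)f,(\sin\Theta)f\bigr)$. Then

$$\|u\|=1,\qquad\langle u,Fu\rangle=q,\qquad J^*J=\mathbb 1,\qquad J^*FJ=C. \tag{5}$$

*The spaces.* Let $G_n$ be the group of signed permutations of the coordinates of $\mathbb R^n$. It permutes the *mirrors* $x_i=0$ and $x_i=\pm x_j$ $(i\neq j)$. To each mirror $x_i=0$ attach a copy of $\mathcal H\oplus\mathcal H$, and to each other mirror a copy of $\mathbb C^2$, with the two summands labelled by the two sides of the mirror. Let $\mathcal K_n$ be the tensor product of these spaces, with $\mathcal K_0=\mathbb C$. The group $G_n$ acts unitarily on $\mathcal K_n$, moving factors as it moves mirrors, and summands as it moves sides. Let $P_n$ denote the average over $G_n$, and put $\mathcal F_n=P_n\mathcal K_n$.

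Regard $G_n$ as the stabilizer in $G_{n+1}$ of the last basis vector $\varepsilon$. Passing from $n$ to $n+1$ adds the mirror $x_{n+1}=0$ and the $2n$ mirrors $x_{n+1}=\pm x_i$. For each of these we list first the side containing $\varepsilon$. Define

$$L_n(f):\mathcal K_n\to\mathcal K_{n+1},\qquad L_n(f)\xi=\xi\otimes Jf\otimes u^{\otimes2n}.$$

This map commutes with $G_n$, which on the new factors merely permutes the copies of $u$. With $c_n=\sqrt{(1-q)(2n+2)}$, we can thus define mutually adjoint maps

$$b^\dagger(f)=c_nP_{n+1}L_n(f):\mathcal F_n\to\mathcal F_{n+1},\qquad b(f)=c_nL_n(f)^*:\mathcal F_{n+1}\to\mathcal F_n .$$

We set $b(f)=0$ on $\mathcal F_0$.

*The relation.* Let $s\in G_{n+1}$ change the sign of $x_{n+1}$, and let $t$ exchange $x_n$ and $x_{n+1}$. (Terms with $t$ are absent for $n=0$.) The $2n+2$ cosets $\gamma G_n$ in $G_{n+1}$ are labelled by the vectors $\gamma\varepsilon$. They are represented by $1$, by $s$, and by $2n$ elements of $G_nt$. Summing over the cosets and multiplying on the left by $P_n$ gives

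$$(2n+2)P_{n+1}=P_n(1+s+2n\,t)P_n. \tag{6}$$

We claim that the three terms contribute

$$\begin{aligned}
L_n(f)^*L_n(g)&=\langle f,g\rangle\mathbb 1,\\
L_n(f)^*\,s\,L_n(g)&=q^{2n}\langle f,Cg\rangle\mathbb 1,\\
L_n(f)^*\,t\,L_n(g)&=q\,L_{n-1}(g)L_{n-1}(f)^* .
\end{aligned} \tag{7}$$

The first line is immediate from (5). The element $s$ fixes the old mirrors and their sides, and permutes the new mirrors, taking first sides to second sides. Hence $sL_n(g)\xi=\xi\otimes FJg\otimes(Fu)^{\otimes2n}$, and (5) gives the second line.

For the third, write $\mathcal K_n=\mathcal K_{n-1}\otimes W$ and $L_{n-1}(f)\xi=\xi\otimes w_f$. Then $\mathcal K_{n+1}=\mathcal K_{n-1}\otimes W\otimes W\otimes\mathbb C^2\otimes\mathbb C^2$, where the last two factors belong to the mirrors $x_{n+1}=x_n$ and $x_{n+1}=-x_n$. Now $t$ exchanges the two copies of $W$, exchanges the sides of the first of these mirrors, and preserves the sides of the second. So

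$$tL_n(g)(\xi\otimes w)=t(\xi\otimes w\otimes w_g\otimes u\otimes u)=\xi\otimes w_g\otimes w\otimes Fu\otimes u .$$

The operator $L_n(f)^*$ sends this vector to $q\langle w_f,w\rangle\,\xi\otimes w_g$, which proves the claim.

By (6) and (7) we have, on $\mathcal F_n$,

$$b(f)b^\dagger(g)=(1-q)\bigl(\langle f,g\rangle+q^{2n}\langle f,Cg\rangle\bigr)\mathbb 1+q\,c_{n-1}^2P_nL_{n-1}(g)L_{n-1}(f)^* .$$

The last term is $q\,b^\dagger(g)b(f)$, so (4) holds.

*Boundedness.* For $\|f\|=1$, let $\beta_n$ be the squared norm of $b^\dagger(f)$ on $\mathcal F_n$, and let $\beta_{-1}=0$. By (4), $\beta_n\le2(1-q)+\max(q,0)\,\beta_{n-1}$. Hence $\beta_n\le4$ for all $n$, by induction. ∎

**Proof of Theorem 1:** *Existence.* If $\|\varphi\|\le1$, then $Cg=-\langle\varphi,g\rangle\varphi$ defines a self-adjoint contraction. Apply Lemma 2, let $Q=q^N$ be the operator equal to $q^n$ on $\mathcal F_n$, and set

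$$a(f)=b(f)+\langle f,\varphi\rangle Q. \tag{8}$$

Since $b(f)Q=q\,Qb(f)$ and $Qb^\dagger(g)=q\,b^\dagger(g)Q$, the mixed terms drop out of the left side of (1). What remains is

$$b(f)b^\dagger(g)-q\,b^\dagger(g)b(f)+(1-q)\langle f,\varphi\rangle\langle\varphi,g\rangle Q^2,$$

and by (4) this equals $(1-q)\langle f,g\rangle\mathbb 1$. For $q=1$ we have $c_n=0$ and $a(f)=\langle f,\varphi\rangle\mathbb 1$, so (2) is Bessel's inequality. Thus (8) defines a representation of $\mathcal E$, in which $1\in\mathcal F_0$ is a unit $\varphi$-vector.

*Necessity.* Let $\xi$ be a unit $\varphi$-vector, where $\varphi=\lambda e$ with $\lambda>0$ and $\|e\|=1$. Then $a(e)\xi=\lambda\xi$, and (1) gives

$$\|a^\dagger(e)\xi-\lambda\xi\|^2=\|a^\dagger(e)\xi\|^2-\lambda^2=(1-q)(1-\lambda^2). \tag{9}$$

So $\lambda\le1$ if $q<1$. If $q=1$, then $\lambda=\|a(e)\xi\|\le1$ by (2).

*Uniqueness and purity.* Here we use the standard argument, as in [JW]. By (1), the Wick ordered monomials span a dense subspace of $\mathcal E$. For a $\varphi$-vector $\xi$ and a $\psi$-vector $\eta$ in the same representation,

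$$\bigl\langle\xi,\,a^\dagger(f_1)\cdots a^\dagger(f_k)\,a(g_1)\cdots a(g_l)\,\eta\bigr\rangle=\langle\xi,\eta\rangle\prod_i\langle\varphi,f_i\rangle\prod_j\langle g_j,\psi\rangle. \tag{10}$$

The case $\xi=\eta$ shows that $\omega_\varphi$ is unique. It is therefore the only state vanishing on all the positive elements $d(f)^*d(f)$, where $d(f)=a(f)-\langle f,\varphi\rangle\mathbb 1$. Every convex component of $\omega_\varphi$ vanishes on these elements too, so $\omega_\varphi$ is pure. ∎

To compare with the literature on a single generator, take $\mathcal H=\mathbb C$ and $\varphi=\lambda\in[0,1]$. Solving the recursion (4) turns (8) into

$$a^\dagger|n\rangle=\lambda q^n|n\rangle+\sqrt{(1-q^{n+1})(1-\lambda^2q^n)}\;|n+1\rangle$$

on the cyclic subspace. This is the bidiagonal form mentioned in the Introduction. The coherent vector is the basis vector $|0\rangle$, rather than an infinite series in Fock space, which is why the case $\lambda=1$ needs no separate treatment.

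## 3. Fock and peripheral coherent representations

As in [JW], we call $\omega_\varphi$ *peripheral* if $\|\varphi\|=1$. The two Propositions below are due to Jørgensen and Werner. Of the single generator theory in [JSW1], they require only the following fact.

**3 Lemma.** *Let $|q|<1$. A bounded operator $a$ with $aa^*=(1-q)\mathbb 1+q\,a^*a$ is either unitary or has a non-zero kernel.*

**Proof:** Put $D=\mathbb 1-a^*a$, so that $\mathbb 1-aa^*=qD$. If $D=0$, then $a$ is unitary. Otherwise choose $\mu$ in the spectrum of $D$ with $|\mu|=\|D\|>\|qD\|$. Then $1-\mu$ lies in the spectrum of $a^*a$, but not in that of $aa^*$. These spectra agree away from zero, so $\mu=1$. Thus $aa^*$ is invertible and $a^*a$ is not. Hence $a$ is onto but not injective. ∎

**4 Proposition.**

1. *If $|q|<1$ and $\|\varphi\|<1$, then $\pi_\varphi$ is unitarily equivalent to the Fock representation $\pi_0$.*
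2. *If $|q|\le1$, $\|\varphi\|=1$, $\|\psi\|\le1$ and $\psi\ne\varphi$, then $\pi_\varphi$ and $\pi_\psi$ are disjoint.*

**Proof:** All these representations are irreducible by Theorem 1.

(1) Let $\varphi=\lambda e$ with $0<\lambda<1$ and $\|e\|=1$. Let $\Omega$ be the cyclic vector of $\pi_\varphi$, and let $M$ be the closed span of the vectors $a^\dagger(e)^n\Omega$. By the relations, $M$ reduces $a(e)$, and is annihilated by every $a(f)$ with $f\perp e$. The restriction of $a(e)$ to $M$ has the eigenvalue $\lambda$, so it is not unitary. By Lemma 3, $M$ contains a unit vector annihilated by all $a(f)$. This vector is cyclic, and its state is $\omega_0$.

(2) Otherwise the two representations are equivalent, so one irreducible representation contains a unit $\varphi$-vector $\xi$ and a unit $\psi$-vector $\eta$. By (9) we have $a^\dagger(\varphi)\xi=\xi$, so

$$\langle\xi,\eta\rangle=\langle\xi,a(\varphi)\eta\rangle=\langle\varphi,\psi\rangle\langle\xi,\eta\rangle .$$

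Since $\langle\varphi,\psi\rangle\ne1$, we get $\langle\xi,\eta\rangle=0$. Then (10) makes $\xi$ orthogonal to $\mathcal E\eta$, contradicting irreducibility. ∎

In an irreducible representation of a unital C\*-algebra, any unit vector is carried to any other by a unitary of the algebra (Kadison's transitivity theorem [Dix, §2.8]). So part (1) also shows that, for $|q|<1$, any two non-peripheral coherent states are connected by an invertible element of $\mathcal E$. This is Corollary 5 of [JW].

**5 Proposition.** *Let $|q|<1$, $\dim\mathcal H>1$ and $\|\varphi\|=1$. Then $\ker\pi_\varphi$ is the largest proper closed two-sided ideal of $\mathcal E$.*

**Proof:** Let $\mathcal J$ be a proper closed two-sided ideal. Following the plan of [JW, Proposition 7], we find a unit $\varphi$-vector in a representation of $\mathcal E/\mathcal J$. Then $\pi_\varphi$ factors through this quotient, as required.

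Represent $\mathcal E/\mathcal J$ faithfully, and put $a=a(\varphi)$ and $D=\mathbb 1-a^*a$. The relations give

$$aa^*=\mathbb 1-qD,\qquad Da^*=q\,a^*D,\qquad a(f)a^*=q\,a^*a(f)\quad(f\perp\varphi). \tag{11}$$

If $a$ were unitary, the last equation would give $\|a(f)\|=|q|\,\|a(f)\|$. Then $a(f)=0$, which contradicts (1) for $f\neq0$. So by Lemma 3 there is a unit vector $\eta_0$ with $a\eta_0=0$.

By (11), $a(a^*)^n\eta_0=(1-q^n)(a^*)^{n-1}\eta_0$. The vectors $(a^*)^n\eta_0$ are therefore non-zero and orthogonal, and their normalizations $\eta_n$ satisfy $a\eta_n=\sqrt{1-q^n}\,\eta_{n-1}$. Hence

$$\|(a-\mathbb 1)(\eta_0+\dots+\eta_n)\|^2\le\sum_{k=0}^nq^{2k}$$

stays bounded, while $\|\eta_0+\dots+\eta_n\|^2=n+1$. Thus $(a-\mathbb 1)^*(a-\mathbb 1)$ is not invertible, and some state of $\mathcal E/\mathcal J$ vanishes on it. Its GNS vector satisfies $a\Omega=\Omega$, and so $a^*\Omega=\Omega$ by the computation (9).

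It remains to show that $\zeta=a(f)\Omega$ vanishes for $f\perp\varphi$. By (11) we have $\zeta=q\,a^*\zeta$, and hence $D^k\zeta=q^{k+1}a^*D^k\zeta$. For large $k$ this forces $D^k\zeta=0$, so $D\zeta=0$ because $D$ is self-adjoint. Then $\|a^*\zeta\|=\|\zeta\|$, and $\zeta=q\,a^*\zeta$ gives $\zeta=0$. ∎
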